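\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lex}{\mathrm{lex}}

\title[Constrained equations in virtually abelian groups]{Equations with constraints in virtually abelian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciobanu, Evetts and Levine proved that satisfiability is decidable for equations with length, abelianisation, context-free and lexicographic order constraints in a finitely generated virtually abelian group. We give a short proof, which writes the whole system as one sentence of Presburger arithmetic. The first three kinds of constraint all come from a single application of Parikh's theorem, and the fourth is written down directly.

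The same argument decides the full first-order theory of the group with these constraints as predicates. It also recovers the rationality of the constraints and the computability of the weighted growth series.
\end{abstract}

\maketitle

\section{Introduction}

Adding arithmetic conditions to a system of equations can make a decidable problem undecidable. Whether this happens for word equations with length constraints was open for decades, and a recent preprint of Gambhir \cite{Gambhir} gives a proof that it does. Among groups, abelianisation constraints lead to undecidability in non-abelian right-angled Artin groups and in many hyperbolic groups \cite{CG}, while both outcomes occur for free-by-cyclic groups \cite{CGL}.

For virtually abelian groups, Ciobanu, Evetts and Levine obtained a positive answer for four kinds of constraint. The purpose of this paper is to give a short proof of their theorem.

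\begin{theorem}[{\cite[Theorem 1.1]{CEL}}]\label{thm:main}
There is an algorithm which, given a finitely generated virtually abelian group $G$, a finite system of equations over $G$, and any finite collection of
\begin{itemize}
\item[(i)] linear length constraints, for arbitrary weighted generating sets,
\item[(ii)] abelianisation constraints,
\item[(iii)] context-free constraints,
\item[(iv)] lexicographic order constraints,
\end{itemize}
decides whether some solution of the system satisfies all the constraints.
\end{theorem}

We view $G$ as finitely many copies of $\Z^n$, and call a relation on $G$ \emph{definable} if it is described by a first-order formula over $(\Z,+,\leq)$. Equations are easily seen to be definable (Lemma \ref{lem:equations}), and the truth of sentences over $(\Z,+,\leq)$ is decidable by Presburger's theorem. So Theorem \ref{thm:main} reduces to the following.

\begin{theorem}\label{thm:definable}
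In a finitely generated virtually abelian group, one can compute a defining formula for each
\begin{itemize}
\item[(i)] linear length constraint (Theorem \ref{thm:length}),
\item[(ii)] abelianisation constraint (Theorem \ref{thm:ab}),
\item[(iii)] context-free constraint (Theorem \ref{thm:CF}),
\item[(iv)] lexicographic order constraint (Theorem \ref{thm:lex}).
\end{itemize}
\end{theorem}

The idea is that the first three constraints ask the same question: is $g$ represented by a word of a certain kind? In (i) the word must have a given weight, in (ii) its exponent sums must vanish, and in (iii) it must lie in a given language. A word traces a path in a finite coset graph, and its value in $G$, its weight and its exponent sums can all be read off linearly from the number of times the path uses each edge. Parikh's theorem describes the edge counts that occur (Proposition \ref{prop:key}). To pass from the weight of \emph{some} word to the \emph{least} weight then costs one quantifier.

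The proof in \cite{CEL}, which is the only earlier one we know, converts each constraint into a rational set by a separate construction. It develops effective Boolean operations on semilinear subsets of $\Z^k$, makes Benson's geodesic normal form \cite{Benson} effective, computes generators for $[G,G]$, and intersects rational subsets of $G$. It then invokes the decidability of equations with rational constraints \cite{Levine}. We need none of these steps. Apart from textbook closure properties of context-free languages, we quote only the theorems of Parikh and Presburger. The first is also used in \cite{CEL}, and the second takes the place of the results on semilinear sets quoted there.

Two special cases of Proposition \ref{prop:key} are essentially known, and we follow their method. Kopczy\'nski \cite{Kop} applied Parikh's theorem to the finite quotient of a periodic graph, and showed that the pairs consisting of a vertex and a bound on its distance from the origin form a semilinear set. This gave a short proof that periodic graphs have rational growth, a theorem of Nakamura, Sakamoto, Mase and Nakagawa \cite{NSMN}. Secondly, context-free sets are treated in \cite[Section 7]{CEL} by combining Parikh's theorem with the coset transducer of \cite{KSS}. The use of coordinates to linearise equations is also standard (see \cite{EL}), and the decidability of the first-order theory of $G$ without constraints goes back to Ershov \cite{Ershov}. Our contribution is to observe that one common form of those two special cases, used together with quantifiers, makes the other constructions unnecessary.

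Since formulas may be negated and quantified at will, we obtain more than Theorem \ref{thm:main}.

\begin{corollary}\label{cor:FO}
The first-order theory of $G$, with constants and with all the constraints {\rm (i)--(iv)} as predicates, is decidable. Every subset of $G^k$ defined by a formula in this language is an effectively constructible rational subset of $G^k$. In particular, this holds for each constraint and each solution set.
\end{corollary}

Finally, Kopczy\'nski's counting argument recovers the effective form of Benson's theorem.

\begin{corollary}[{\cite[Proposition 1.4]{CEL}}]\label{cor:growth}
For every finite weighted generating set, the growth series of $G$ is a rational function that can be computed.
\end{corollary}

\section{Preliminaries}

\subsection{Coordinates in virtually abelian groups}

Throughout, $G$ is given as in \cite{CEL}. That is, we have a basis $B=\{b_1,\dots,b_n\}$ of a free abelian normal subgroup $A$ of finite index $d$, a transversal $T$ for $A$, and the normal form of each product of two elements of $(B\cup T)^{\pm1}$. Here the \emph{normal form} of $g\in G$ is the unique word
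\[
\eta(g)=b_1^{x_1}\cdots b_n^{x_n}\,t \qquad (x\in\Z^n,\ t\in T)
\]
that represents $g$. We write $g=b^xt$ for short.

From these data we read off integer matrices $M_s$, vectors $c_{s,t}\in\Z^n$ and elements $s\circ t\in T$, for $s,t\in T$, such that $sb^y=b^{M_sy}s$ and $st=b^{c_{s,t}}(s\circ t)$. Then
\begin{equation}\label{eq:mult}
(b^xs)(b^yt)=b^{\,x+M_sy+c_{s,t}}\,(s\circ t).
\end{equation}
We number the elements of $T$ by $1,\dots,d$ and identify $b^xt$ with $(x,t)$, so that
\[
G=\Z^n\times\{1,\dots,d\}\subseteq\Z^{n+1}.
\]
The coordinates of the identity are denoted by $(x_0,t_0)$. Formula \eqref{eq:mult} lets us multiply and invert in coordinates, so elements of $G$ may be input either as words or as coordinates.

\subsection{Presburger arithmetic}

A \emph{Presburger formula} is built from linear equations and inequalities with integer coefficients, using Boolean connectives and quantifiers over $\Z$. A subset of $\Z^k$ is \emph{definable} if it is the set of tuples satisfying such a formula, and a function is definable if its graph is. These terms apply to $G$ through its coordinates. Substituting definable functions into a definable relation gives a definable relation, since the intermediate values can be quantified existentially.

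\emph{Whenever we assert that something is definable, we mean also that a formula for it can be computed from the given data.}

\begin{theorem}[Presburger \cite{Presburger}; see also \cite{Cooper}]\label{thm:Presburger}
It is decidable whether a Presburger formula without free variables is true.
\end{theorem}

\subsection{Context-free languages and semilinear sets}

Context-free languages are given by grammars. They are effectively closed under preimages by homomorphisms of free monoids, and under intersection with regular languages \cite[Section 6.2]{HU}.

A set $p_0+\N p_1+\dots+\N p_r$ with all $p_i\in\Z^k$ is \emph{linear}, with \emph{periods} $p_1,\dots,p_r$. A finite union of linear sets is \emph{semilinear}, and is clearly definable. For a finite alphabet $E$, let $\Psi\colon E^*\to\N^E$ count the occurrences of each letter.

\begin{theorem}[Parikh \cite{Parikh}; see also \cite{EGKL}]\label{thm:Parikh}
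If $P\subseteq E^*$ is context-free, then $\Psi(P)$ is semilinear, and a semilinear expression for it can be computed from a grammar for $P$.
\end{theorem}

\subsection{Equations and constraints}

An \emph{equation} in the variables $X_1,\dots,X_k$ has the form $u=1$, where $u$ is a word in the $X_i^{\pm1}$ and elements of $G$. Substitution turns $u$ into a map $G^k\to G$, and the \emph{solutions} are the tuples sent to $1$.

By a \emph{generating set} we mean a finite alphabet $S$ with a surjective monoid homomorphism $\pi\colon S^*\to G$. (For a set of group generators, adjoin the inverses.) A \emph{weight} assigns a positive integer $\omega(a)$ to each $a\in S$. We extend it additively to words, and put
\[
|g|_\omega=\min\{\omega(w): w\in S^*,\ \pi(w)=g\}.
\]

\begin{definition}\label{def:constraints}
The constraints in Theorem \ref{thm:main} are as follows.
\begin{itemize}
\item[(i)] A \emph{linear length constraint} is a linear equation or inequality, with integer coefficients, in $|X_1|_\omega,\dots,|X_k|_\omega$.
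\item[(ii)] An \emph{abelianisation constraint} is an equation over $G/[G,G]$, to be satisfied by the images of the $X_i$. Its constants are given by representatives in $G$.
\item[(iii)] A \emph{context-free constraint} has the form $X_i\in\pi(L)$, where $L\subseteq S^*$ is context-free.
\item[(iv)] A \emph{lexicographic order constraint} has the form $\eta(X_i)\leq_\lex\eta(X_j)$. Here $\leq_\lex$ is the dictionary order on words that comes from any given total order on the alphabet $B\sqcup B^{-1}\sqcup T$.
\end{itemize}
Different constraints may use different generating sets, weights and orders.
\end{definition}

\section{Definable sets in virtually abelian groups}

We deal with the equations first.

\begin{lemma}\label{lem:equations}
For every word $u$ in $X_1^{\pm1},\dots,X_k^{\pm1}$ and elements of $G$, the map $u\colon G^k\to G$ is definable. Hence so is the condition $u=1$.
\end{lemma}

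\begin{proof}
By \eqref{eq:mult}, the graph of multiplication is given by a disjunction, over $(s,t)\in T^2$, of systems of linear equations. Inversion is definable because $g'=g^{-1}$ means $gg'=1$. The map $u$ is composed of these two operations, projections and constants.
\end{proof}

The next proposition will give all of (i), (ii) and (iii).

\begin{proposition}\label{prop:key}
Let $S$ be a finite alphabet, let $\pi\colon S^*\to G$ and $h\colon S^*\to\Z^r$ be monoid homomorphisms, and let $L\subseteq S^*$ be context-free. Then the set
\[
D(L,h)=\{(\pi(w),h(w)) : w\in L\}\subseteq G\times\Z^r
\]
is definable.
\end{proposition}

\begin{proof}
Form a directed graph $\Gamma$ with vertex set $T$ and edge set $E=T\times S$, as follows. For $e=(t,a)\in E$, compute $v_e\in\Z^n$ and $t'\in T$ such that
\[
t\,\pi(a)=b^{v_e}t',
\]
and let $e$ run from $t$ to $t'$ with label $\lambda(e)=a$. Extend $\lambda$ to a homomorphism $E^*\to S^*$.

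Each $w\in S^*$ labels exactly one path starting at $t_0$. If this path ends at $t$ and uses each edge $e$ exactly $m_e$ times, then
\begin{equation}\label{eq:count}
\pi(w)=\Big(x_0+\sum_{e\in E}m_ev_e,\ t\Big),\qquad h(w)=\sum_{e\in E}m_e\,h(\lambda(e)).
\end{equation}
The second identity is clear. The first holds for the empty word, and follows in general by induction, because $(b^xt)\,\pi(a)=b^{x+v_e}t'$ for an edge $e=(t,a)$ ending at $t'$.

Let $P_t\subseteq E^*$ be the set of paths from $t_0$ to $t$ whose label lies in $L$. It is the intersection of $\lambda^{-1}(L)$ with the regular language of all paths from $t_0$ to $t$, so it is effectively context-free. By Theorem \ref{thm:Parikh}, the set $\Psi(P_t)$ is definable. By \eqref{eq:count}, a pair $(g,z)$ lies in $D(L,h)$ if and only if
\[
\bigvee_{t\in T}\ \exists m\in\Psi(P_t)\ \Big[\,g=\Big(x_0+\sum_{e}m_ev_e,\ t\Big)\ \wedge\ z=\sum_e m_e\,h(\lambda(e))\Big].
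\]
The vectors $v_e$ and $h(\lambda(e))$ are constants, so this is a Presburger formula.
\end{proof}

\begin{example}
In the Klein bottle group $\langle\alpha,\beta\mid\beta\alpha\beta^{-1}=\alpha^{-1}\rangle$, take $B=\{\alpha,\beta^2\}$ and $T=\{1,\beta\}$. The words $\alpha\alpha\beta$ and $\alpha\beta\alpha$ have the same letter counts but represent different elements. Their edge counts tell them apart: $\alpha$ labels a loop with vector $(1,0)$ at the vertex $1$, and a loop with vector $(-1,0)$ at the vertex $\beta$.
\end{example}

\section{Length constraints}

\begin{theorem}\label{thm:length}
For every generating set $S$ and weight $\omega$, the function $g\mapsto|g|_\omega$ is definable. Hence so is every linear length constraint.
\end{theorem}

\begin{proof}
The set $W=D(S^*,\omega)$ is definable by Proposition \ref{prop:key}, and
\[
|g|_\omega=\ell\iff (g,\ell)\in W\ \wedge\ \forall\ell'\,\big((g,\ell')\in W\rightarrow\ell\leq\ell'\big).\qedhere
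\]
\end{proof}

\section{Abelianisation constraints}

\begin{theorem}\label{thm:ab}
The subgroup $[G,G]$ is definable. Hence so is every abelianisation constraint.
\end{theorem}

\begin{proof}
Let $F$ be the free group on $\Sigma=B\sqcup T$, let $S=\Sigma\sqcup\Sigma^{-1}$, and let $h\colon S^*\to\Z^\Sigma$ record the exponent sum of each generator. A word $w$ represents an element of $[F,F]$ exactly when $h(w)=0$, and the surjection $F\to G$ maps $[F,F]$ onto $[G,G]$. Therefore
\[
g\in[G,G]\iff (g,0)\in D(S^*,h),
\]
which is definable by Proposition \ref{prop:key}. An abelianisation constraint says that $u(X_1,\dots,X_k)\in[G,G]$ for a given word $u$, so it is definable by Lemma \ref{lem:equations}.
\end{proof}

\section{Context-free constraints}

\begin{theorem}\label{thm:CF}
If $L\subseteq S^*$ is context-free, then $\pi(L)$ is definable.
\end{theorem}

\begin{proof}
We have $g\in\pi(L)$ if and only if $(g,0)\in D(L,0)$, so Proposition \ref{prop:key} applies.
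\end{proof}

The rational, recognisable and recognisably context-free constraints of \cite{CEL} are special cases, since each is the image of a context-free language.

\section{Order constraints}

Number the letters of an ordered alphabet by $1,2,\dots$ in increasing order. For a word $w$ and $j\geq1$, let $w[j]$ be the number of the $j$th letter of $w$, or $0$ if $w$ has fewer than $j$ letters. The dictionary order is then given by
\begin{equation}\label{eq:lex}
w<_\lex w'\iff\exists j\geq1\ \Big(w[j]<w'[j]\ \wedge\ \forall i\,\big(1\leq i<j\rightarrow w[i]=w'[i]\big)\Big).
\end{equation}

\begin{theorem}\label{thm:lex}
The relation $\eta(g)\leq_\lex\eta(g')$ on $G$ is definable.
\end{theorem}

\begin{proof}
By \eqref{eq:lex}, it suffices to define the function $(g,j)\mapsto\eta(g)[j]$. For $g=(x,t)$ and $0\leq i\leq n$, the sum $\sigma_i=|x_1|+\dots+|x_i|$ is a definable function of $g$. If $\sigma_{i-1}<j\leq\sigma_i$, then the $j$th letter of $\eta(g)$ is $b_i$ or $b_i^{-1}$ according as $x_i>0$ or $x_i<0$. If $j=\sigma_n+1$ it is $t$, and if $j>\sigma_n+1$ there is none. These are finitely many definable cases.
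\end{proof}

\begin{remark}
The usual variants are definable too. The argument in \cite[Section 8]{CEL} compares the tuples $(x_1,\dots,x_n,t)$ at their first differing entry, which is a Boolean combination of inequalities between coordinates. For shortlex order, one first compares the values of $\sigma_n$, or those of $|\cdot|_\omega$.
\end{remark}

This completes the proof of Theorem \ref{thm:definable}, and the main theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:equations} and Theorem \ref{thm:definable}, we can compute a Presburger formula for each equation and each constraint. Let $\Phi$ be their conjunction. Theorem \ref{thm:Presburger} decides the sentence $\exists X_1,\dots,X_k\in G\ \Phi$.
\end{proof}

\section{Rational sets and growth series}

This section proves the two corollaries and is not needed for Theorem \ref{thm:main}. It uses one more classical result.

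\begin{theorem}[{\cite{GS} and \cite[Theorem IV]{ES}}]\label{thm:GS}
Every definable subset of $\N^k$ is a finite disjoint union of linear sets, each of which has linearly independent periods.
\end{theorem}

The same holds in $\Z^k$: partition the set according to which coordinates are negative, and reflect each part into $\N^k$. Such a decomposition can be computed, by listing all candidates and testing each with Theorem \ref{thm:Presburger}.

Recall that a subset of a group is \emph{rational} if it is the image of a regular language over a generating set.

\begin{proof}[Proof of Corollary \ref{cor:FO}]
Replace the atomic formulas using Lemma \ref{lem:equations} and Theorem \ref{thm:definable}, and let the quantifiers range over coordinates. This turns any formula into a Presburger formula, so the theory is decidable.

Now let $Y\subseteq G^k$ be definable. For each $\mathbf t\in T^k$, the set $Y_{\mathbf t}=\{\mathbf a\in A^k:\mathbf a\mathbf t\in Y\}$ is definable in $A^k\cong\Z^{nk}$, and so is effectively semilinear. Written multiplicatively, $Y=\bigcup_{\mathbf t}Y_{\mathbf t}\,\mathbf t$ is therefore a finite union of sets $p_0\,p_1^*\cdots p_r^*\,\mathbf t$, and this is a rational expression.
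\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
We argue as in \cite{Kop}. By Theorem \ref{thm:length}, we can decompose the set $\{(g,|g|_\omega):g\in G\}$ as in Theorem \ref{thm:GS}. Let $p_0+\N p_1+\dots+\N p_r$ be one of the pieces, and let $\ell_i$ be the last coordinate of $p_i$. Balls in $G$ are finite, so $\ell_1,\dots,\ell_r$ are positive. Since the periods are independent, this piece contributes
\[
\frac{z^{\ell_0}}{(1-z^{\ell_1})\cdots(1-z^{\ell_r})}
\]
to the growth series $\sum_{g\in G}z^{|g|_\omega}$. The series is the sum of these finitely many contributions.
\end{proof}

\end{document}
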